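\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Layered photonic crystals]{Absolute continuity for Maxwell equations in layered photonic crystals via Carleman estimates}
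\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the periodic Maxwell operator in $\R^3$ with scalar material parameters that jump across curved surfaces. We prove that its spectrum is purely absolutely continuous if the parameters are piecewise smooth and some direction is nowhere tangent to these surfaces. The jumps may be arbitrarily large, and no symmetry is assumed. This extends the theorem of Morame to a class of discontinuous media, and the same result is proved for divergence form operators in all dimensions. The main step is a Carleman estimate with a linear weight that remains valid across the discontinuities.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the spectrum of the Maxwell operator in a periodic medium with discontinuous material parameters. We show that a periodic stack of smoothly curved isotropic layers has no flat spectral bands, whatever the contrast between the layers.

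Let $\Gamma \subset \R^3$ be a lattice, and let $\eps$ and $\mu$ be real $\Gamma$-periodic functions that lie between two positive constants. The Maxwell operator
\[
\cM(E,H) = (i\eps^{-1}\curl H,\, -i\mu^{-1}\curl E)
\]
acts in the Hilbert space
\[
\mathcal{J} = \{ (E,H) \in L^2(\R^3,\eps\,dx)^3 \oplus L^2(\R^3,\mu\,dx)^3 \,;\, \dv(\eps E) = \dv(\mu H) = 0 \}.
\]
It is self-adjoint on the set of pairs in $\mathcal{J}$ whose curls are in $L^2$. Its spectrum consists of bands and has no singular continuous part. Thus the spectrum is absolutely continuous unless some band degenerates to an eigenvalue. Such a band is called flat.

For the periodic Schr\"odinger operator, flat bands were excluded by Thomas \cite{Th}, and magnetic potentials were added by Sobolev \cite{So}; see the survey \cite{Ku2}. For the Maxwell operator, absolute continuity was proved by Morame \cite{Mo} when $\eps,\mu \in C^\infty$. Suslina \cite{Su} weakened the assumption to $W^{2,3/2}_{\mathrm{loc}}$ (see the comments in \cite{FP}) and also treated a slab. Filonov and Prokhorov \cite{FP} treated circular and rectangular cylinders. These works reduce the problem to a Schr\"odinger operator whose potential contains second derivatives of $\eps$ and $\mu$, and they do not allow jumps.

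However, a photonic crystal is usually assembled from different materials, so its parameters do jump \cite{Ku1}. Absolute continuity for nonsmooth parameters is recorded as an open problem in \cite[Remark 3.5]{DL} and in the introduction of \cite{FP}. Nonsmooth matrix coefficients can produce flat bands \cite{Fi1, De}. Measurable coefficients depending on one variable can be handled by separation of variables \cite{Fi2}. Scalar operators with a mirror symmetry were treated by Friedlander \cite{Fr}, and generic coefficients are studied in \cite{Gen}. We will work with the following class of media.

\begin{defn}
Let $\Gamma \subset \R^n$ be a lattice and let $\T = \R^n/\Gamma$. A \emph{transversal interface} is a compact smooth hypersurface $\Sigma \subset \T$, possibly disconnected and possibly with boundary, such that some constant vector is nowhere tangent to $\Sigma$. A function on $\T$ is \emph{piecewise smooth} if it is smooth in $\T \setminus \Sigma$, smooth near $\partial\Sigma$, and smooth up to $\Sigma$ from each side.
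\end{defn}

The vector in the definition need not be related to the lattice. The main result of the paper is as follows.

\begin{theorem}\label{thm:main}
Let $\Sigma \subset \R^3/\Gamma$ be a transversal interface, and let $\eps$ and $\mu$ be piecewise smooth and bounded below by a positive constant. Then the spectrum of $\cM$ is purely absolutely continuous.
\end{theorem}

The simplest special case is a corrugated multilayer made of homogeneous materials. We write $x = (x_1,x')$.

\begin{theorem}\label{thm:layers}
Let $f_j \in C^\infty(\R^2)$, $j \in \Z$, be periodic with respect to a common lattice. Assume that $f_j < f_{j+1}$ and $f_{j+N} = f_j + 1$ for some $N$. Suppose that in the layer $\{ f_j(x') < x_1 < f_{j+1}(x') \}$ one has $\eps = \eps_j$ and $\mu = \mu_j$, where $(\eps_j)$ and $(\mu_j)$ are $N$-periodic sequences of positive numbers. Then the spectrum of $\cM$ is purely absolutely continuous.
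\end{theorem}

There is no restriction here on the slopes of the graphs or on the numbers $\eps_j$ and $\mu_j$. The proof also gives a scalar result in all dimensions.

\begin{theorem}\label{thm:scalar}
Let $n \geq 2$ and let $\Sigma \subset \R^n/\Gamma$ be a transversal interface. Let $\gamma$ be piecewise smooth and let $\rho, V \in L^\infty(\R^n/\Gamma)$ be real, with $\gamma$ and $\rho$ bounded below by a positive constant. Then the operator $\rho^{-1}(-\dv \gamma \nabla + V)$ in $L^2(\R^n,\rho\,dx)$, defined by its quadratic form, has purely absolutely continuous spectrum.
\end{theorem}

We stress that these theorems do not cover all discontinuous media. The boundary of a bounded inclusion is tangent to every direction somewhere. Such an inclusion is allowed only if the coefficients are smooth across its boundary near the points of tangency for one direction.

By the method of Thomas, it is enough to prove a Carleman estimate with a linear weight $\varphi$ on the torus. Such weights are applied to the Maxwell equations in the work of Chung, Ola, Salo and Tzou \cite{COST} on inverse problems with partial data. They reduce the Maxwell system, by way of a Dirac system and a rescaling, to equations with the Laplacian as principal part. Following the scalar results \cite{BU, KSU}, they then use a linear Carleman weight to impose boundary conditions on a surface where $\partial_\nu \varphi$ has a strict sign. A similar sign condition appears here on interior surfaces, with transmission conditions in place of boundary conditions.

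The estimate of \cite{COST} cannot be used directly, for three reasons. First, the rescaling by $\eps^{1/2}$ and $\mu^{1/2}$ now produces derivatives of surface measures. Second, on a torus the weight cannot be convexified, so terms of critical size have to be removed exactly. Third, the jumps of $\eps$ and of $\mu$ shift the characteristic set by different amounts, so one cannot in general keep both shifted sets between the same two planes of the dual lattice.

We deal with the first point by adding reflected terms to the rescaling. The solution is reflected to one side of $\Sigma$ and the test function to the other. Since $\partial_\nu\varphi > 0$, both reflected terms decay exponentially, and their main contributions cancel. This triangular factorization is the main new ingredient. It leaves a bounded first order term, which we remove with complex geometrical optics (CGO) amplitudes. All remaining errors are of relative size $\tau^{-1}$, where $\tau$ is the large parameter. This leaves enough room to settle the third point by a generic choice of the real quasimomentum.

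Several of the tools are borrowed. The reflections are a form of the classical method of images. The removal of first order terms by pseudodifferential conjugation goes back to \cite{NU} in inverse problems and to \cite{So, KL} for periodic operators, where the arithmetic choice of the direction also appears. The Fourier norm in Lemma \ref{lem:free} is a variant of the one in \cite{HT}. A transversality condition was used in \cite{SS} for Schr\"odinger operators with $\delta$-potentials on hypersurfaces, which are lower order terms in our setting. For Carleman estimates across an interface with weights whose normal derivative jumps, see \cite{LL}.

\section{Reduction to scalar equations}\label{sec:reduction}

In this section we pass from the spectral problem to equations on $\T$, and then from the Maxwell system to two weakly coupled scalar equations. The dot product is complex bilinear, and $\|\cdot\|$ is the norm of $L^2(\T)$. We write $\Gamma^* = \{ \xi \,;\, \xi\cdot\Gamma \subset 2\pi\Z \}$. For $\zeta \in \C^n$ let
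\[
\nabla_\zeta = \nabla + \zeta = e^{-\zeta\cdot x}\,\nabla\, e^{\zeta\cdot x}.
\]
For $n = 3$ and $\omega \in \R$, Bloch solutions of the Maxwell equations correspond to fields on $\T$ with
\begin{equation}\label{bloch}
\nabla_\zeta \times E = i\omega\mu H, \quad \nabla_\zeta \times H = -i\omega\eps E, \quad \nabla_\zeta\cdot(\eps E) = \nabla_\zeta\cdot(\mu H) = 0.
\end{equation}
For a scalar coefficient $\gamma$ we define $L_\gamma : H^1(\T) \to H^{-1}(\T)$ by
\[
\langle L_\gamma u, v\rangle = \int_\T \gamma\, \nabla_\zeta u \cdot \nabla_{-\zeta} v\,dx.
\]
The following form of the Thomas criterion is proved in the appendix.

\begin{lemma}\label{lem:floquet}
Suppose that for each $\omega \in \R$ there is $\zeta \in \C^3$ such that \eqref{bloch} has no nonzero solution in $L^2(\T)$. Then $\cM$ has purely absolutely continuous spectrum. The same conclusion holds for the operator in Theorem \ref{thm:scalar} if for each $\lambda \in \R$ there is $\zeta \in \C^n$ such that $L_\gamma + V - \lambda\rho$ is injective on $H^1(\T)$.
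\end{lemma}

We may assume that $\Sigma$ is nonempty. The unit vectors that are nowhere tangent to $\Sigma$ form a nonempty open set. We fix such a vector $e$ with
\begin{equation}\label{dioph}
|e\cdot\xi| \geq c|\xi|^{-n}, \qquad \xi \in \Gamma^*\setminus\{0\}.
\end{equation}
Almost every unit vector satisfies \eqref{dioph} for some $c>0$, since $\sum |\xi|^{-n-1} < \infty$. Let $\nu$ be the unit normal of $\Sigma$ with $e\cdot\nu > 0$. From now on
\begin{equation}\label{zeta}
\zeta = \tau e + \zeta_0, \qquad \zeta_0 \in \C^n, \quad |\zeta_0| \leq C_0,
\end{equation}
where $C_0$ is fixed and $\tau$ is large. Constants may depend on $\Gamma$, $\Sigma$, $e$, $C_0$, $\omega$ and the coefficients, but not on $\tau$ or $\zeta_0$.

Our norms give extra weight to the layer of width $1/\tau$ around $\Sigma$. Put
\[
d(x) = \dist(x,\Sigma), \qquad w = (1+\tau d)^{-1}, \qquad |u|_\tau = |\nabla u| + \tau|u|.
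\]
Let $Y$ be the space $H^1(\T)$ with the norm $\|u\|_Y = \|w^{1/2}|u|_\tau\|$. Let $Y^*$ be $H^{-1}(\T)$ with the dual norm, and write $\|f\|_w = \|w^{1/2}f\|$. Since $c\tau^{-1} \leq w \leq 1$, we have
\begin{equation}\label{basic}
\|u\|_Y \leq \| |u|_\tau \| \leq C\tau^{1/2}\|u\|_Y, \qquad \|u\| \leq C\tau^{-1/2}\|u\|_Y.
\end{equation}
A bilinear form is called \emph{negligible} if it is bounded by $C\tau^{-1}\|u\|_Y\|v\|_Y$. We use the same word for the corresponding operator $Y \to Y^*$.

\begin{lemma}\label{lem:elementary}
\begin{enumerate}
\item[(a)] Translation by $h \in \R^n$ has norm at most $(1+\tau|h|)^{1/2}$ on $L^2(w\,dx)$, $Y$ and $Y^*$. Multiplication by a Lipschitz function $g$ has norm at most $\sup|g| + \tau^{-1}\sup|\nabla g|$ on $Y$ and $Y^*$.
\item[(b)] An operator that is bounded on $L^2(\T)$ uniformly in $\tau$ is negligible.
\item[(c)] If $F$ is a vector field of class $C^1$ in $\T\setminus\Sigma$, then
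\[
\Big| \int_\T F\cdot\nabla(uv)\,dx \Big| \leq C\tau^{-1} \sup_{\T\setminus\Sigma}(|F|+|\nabla F|)\, \|u\|_Y\|v\|_Y.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $w(x) \leq (1+\tau|h|)w(x+h)$, the product rule and duality. Part (b) follows from \eqref{basic}. For (c) and for later use, let
\[
\vartheta_s = \min\{ 1, (\tau d - \tau s - 1)_+ \}, \qquad s \geq 0.
\]
This function vanishes where $d \leq s + 1/\tau$, and
\begin{equation}\label{cutoff}
|1-\vartheta_s| + \tau^{-1}|\nabla\vartheta_s| \leq C(1+\tau s)w.
\end{equation}
Assume that the supremum in (c) is $1$. The field $\vartheta_0F$ is Lipschitz and $|\dv(\vartheta_0F)| \leq C\tau w$, while $|(1-\vartheta_0)F| \leq Cw$. We integrate by parts in the term containing $\vartheta_0F$. Both terms are then bounded by $C\tau^{-1}\int w|u|_\tau|v|_\tau\,dx$.
\end{proof}

The next lemma replaces the reduction to the Hodge Laplacian in \cite{COST}. It uses only the components of the fields along $e$, and it does not differentiate $\eps$ or $\mu$ across $\Sigma$.

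\begin{lemma}\label{lem:maxwell}
Let $n=3$, let $\eps,\mu$ be as in Theorem \ref{thm:main}, and let $\tau$ be large. If $E,H \in L^2(\T)^3$ solve \eqref{bloch}, then there are $p,q \in H^1(\T)$ such that
\begin{align}
\|E\|_w + \|H\|_w &\leq C(\|p\|_Y + \|q\|_Y), \label{EH} \\
\|L_\eps p\|_{Y^*} + \|L_\mu q\|_{Y^*} &\leq C\tau^{-1}(\|p\|_Y + \|q\|_Y). \label{pq}
\end{align}
\end{lemma}

\begin{proof}
The operator $Z = e\cdot\nabla_\zeta$ has the inverse
\begin{equation}\label{Zinv}
Z^{-1}f = \int_0^\infty e^{-s\,e\cdot\zeta} f(\,\cdot - se)\,ds.
\end{equation}
Since $\mathrm{Re}(e\cdot\zeta) \geq \tau/2$, its norm is $O(\tau^{-1})$ on $L^2$ and, by Lemma \ref{lem:elementary}(a), on $L^2(w\,dx)$. Define $p = Z^{-1}(e\cdot E)$ and $q = Z^{-1}(e\cdot H)$. The identity
\[
ZE = \nabla_\zeta(e\cdot E) + (\nabla_\zeta\times E)\times e
\]
and the same identity for $H$ give
\begin{equation}\label{potentials}
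E = \nabla_\zeta p + i\omega Z^{-1}(\mu H\times e), \qquad H = \nabla_\zeta q - i\omega Z^{-1}(\eps E\times e).
\end{equation}
Thus $p,q \in H^1$, and \eqref{EH} follows for large $\tau$ by absorbing the last terms.

Let $v \in H^1$. Since $\nabla_\zeta\cdot(\eps E) = 0$, the first formula in \eqref{potentials} yields
\[
\langle L_\eps p, v\rangle = -i\omega\int_\T \eps\, Z^{-1}(\mu H\times e)\cdot\nabla_{-\zeta}v\,dx.
\]
We insert the second formula. By \eqref{basic}, the term containing $E$ is at most
\[
C\tau^{-2}\|E\|\,\||v|_\tau\| \leq C\tau^{-1}\|E\|_w\|v\|_Y.
\]
By \eqref{Zinv}, the term containing $q$ is $-i\omega\int_0^\infty e^{-s\,e\cdot\zeta}I_s\,ds$, where
\[
I_s = \int_\T G_s\,(\nabla_\zeta q_s\times e)\cdot\nabla_{-\zeta}v\,dx, \quad q_s = q(\,\cdot-se), \quad G_s = \eps\,\mu(\,\cdot-se).
\]
On the support of $\vartheta_s$ neither $x$ nor $x-se$ lies on $\Sigma$, so $\vartheta_sG_s$ is Lipschitz. We also have $\nabla_\zeta\cdot(\nabla_\zeta q_s\times e) = 0$. Integrating by parts,
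\[
I_s = \int_\T (\nabla_\zeta q_s\times e)\cdot\big[ (1-\vartheta_s)G_s\nabla_{-\zeta}v - v\,\nabla(\vartheta_sG_s) \big]\,dx.
\]
By \eqref{cutoff} and $\tau^{-1} \leq Cw$, the bracket is bounded by $C(1+\tau s)w|v|_\tau$. Hence
\[
|I_s| \leq C(1+\tau s)\|q_s\|_Y\|v\|_Y \leq C(1+\tau s)^{3/2}\|q\|_Y\|v\|_Y.
\]
Integration against $e^{-\tau s/2}\,ds$ gives a factor $C\tau^{-1}$. Together with \eqref{EH} this proves the bound for $L_\eps p$. The bound for $L_\mu q$ follows by exchanging the two fields.
\end{proof}

\section{Carleman estimates and CGO amplitudes}\label{sec:carleman}

In this section $n \geq 2$, and $\gamma$ is piecewise smooth and bounded below by a positive constant. For $y_0$ small, the points
\[
x = \hat x + y\nu(\hat x), \qquad \hat x \in \Sigma, \quad |y| < y_0,
\]
form a collar of $\Sigma$ in which $d = |y|$. Subscripts $\pm$ on a piecewise smooth function denote its limits on $\Sigma$ from $\pm y > 0$. We introduce the reflection coefficient and a related vector,
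\begin{equation}\label{rm}
r = \frac{\gamma_+-\gamma_-}{\gamma_++\gamma_-}, \qquad m_\gamma = -\frac{1}{2|\T|}\int_\Sigma \log(1-r^2)\,\nu\,dS \in \R^n.
\end{equation}
Note that $|r| < 1$ and that $r$ vanishes near $\partial\Sigma$. Let $P_0$ be the Fourier multiplier on $\T$ with symbol
\[
P_0(\xi) = -(i\xi+\zeta-m_\gamma)\cdot(i\xi+\zeta-m_\gamma).
\]
If we write $\zeta - m_\gamma = k + i\theta$ with $k,\theta \in \R^n$, then
\begin{equation}\label{symbol}
P_0(\xi) = |\xi+\theta|^2 - |k|^2 - 2ik\cdot(\xi+\theta).
\end{equation}
We say that $\zeta$ is \emph{nonresonant for $\gamma$} if $|P_0(\xi)| \geq \tau^{1/n}$ for all $\xi \in \Gamma^*$. The goal of this section is the following Carleman estimate, whose weight is the linear function $\mathrm{Re}\,\zeta\cdot x$.

\begin{theorem}\label{thm:carleman}
Let $\zeta$ be of the form \eqref{zeta} and nonresonant for $\gamma$. If $\tau$ is large, then
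\[
\|u\|_Y \leq C\Lambda\|L_\gamma u\|_{Y^*}, \qquad u \in H^1(\T),
\]
where $\Lambda = \tau^{1-1/n}(\log\tau)^2$.
\end{theorem}

Since $\Lambda = o(\tau)$, this estimate absorbs every negligible term. We first prove it for $P_0$.

\begin{lemma}\label{lem:free}
Under the assumptions of Theorem \ref{thm:carleman}, $\|P_0^{-1}\|_{Y^*\to Y} \leq C\Lambda$. Moreover, $|P_0(\xi)| \geq |\xi|^2/2$ for $|\xi| \geq 3\tau$.
\end{lemma}

\begin{proof}
We have $k = \tau e + O(1)$ and $\theta = O(1)$, so the second claim follows from the real part of \eqref{symbol}. For $|\xi| \leq 3\tau$ the imaginary part gives $|P_0(\xi)| \geq 2\tau|e\cdot\xi| - C\tau$. Define
\[
\ell(\xi) = \tau(1+|e\cdot\xi|) \ \text{ for } |\xi| \leq 3\tau, \qquad \ell(\xi) = |\xi|^2 \ \text{ for } |\xi| > 3\tau.
\]
Then $\ell \leq C(\tau+|P_0|)$, and nonresonance implies $\ell \leq C\tau^{1-1/n}|P_0|$ on $\Gamma^*$. It is therefore enough to show that
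\begin{equation}\label{embedding}
\|u\|_Y^2 \leq C(\log\tau)^2\sum_{\xi\in\Gamma^*}\ell(\xi)|\hat u(\xi)|^2.
\end{equation}
Indeed, by duality \eqref{embedding} gives $\sum\ell^{-1}|\hat f|^2 \leq C(\log\tau)^2\|f\|_{Y^*}^2$, and the two inequalities together bound $P_0^{-1}$.

By transversality, $\Sigma$ is covered by finitely many Lipschitz graphs over $e^\perp$. Hence the set $\{ s\in[0,1] \,;\, d(x+se) < \delta \}$ has measure at most $C\delta$, uniformly in $x$ and $\delta$. It follows that
\[
\int_0^1 w(x+se)\,ds \leq C\tau^{-1}\log\tau.
\]
For smooth $f$ and $0 \leq s \leq 1$ one has
\[
|f(x+se)|^2 \leq \int_0^1 \big(|f|^2 + 2|f|\,|e\cdot\nabla f|\big)(x+te)\,dt.
\]
Multiplying by $w(x+se)$ and integrating in $s$ and $x$, we obtain
\begin{equation}\label{trace}
\|f\|_w^2 \leq C\tau^{-1}\log\tau\,\big( \|f\|^2 + \|f\|\,\|e\cdot\nabla f\| \big).
\end{equation}
Let $u_j$ be the part of $u$ with frequencies $|\xi| \leq 3\tau$ and $2^j \leq 1+|e\cdot\xi| < 2^{j+1}$. Applying \eqref{trace} to $u_j$ and $\nabla u_j$ gives $\|u_j\|_Y^2 \leq C(\log\tau)\,\tau2^j\|u_j\|^2$. There are $O(\log\tau)$ such parts, so the Cauchy--Schwarz inequality proves \eqref{embedding} for their sum. For the frequencies $|\xi| > 3\tau$ we use $w \leq 1$.
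\end{proof}

\subsection{Factorization at the interface}

Fix an even function $\psi \in C_c^\infty((-y_0,y_0))$ with $0 \leq \psi \leq 1$ and $\psi = 1$ near $0$. In the collar define
\[
r^+ = r(\hat x)\psi(y)1_{\{y>0\}}, \qquad r^- = r(\hat x)\psi(y)1_{\{y<0\}},
\]
and extend these functions by zero. Put
\[
\alpha = \frac{1}{1+r^+}, \qquad \alpha' = \frac{1+r^+}{\gamma}, \qquad b = \nabla\log\alpha, \qquad b' = \nabla\log\alpha'.
\]
Here and in the next proof, gradients of discontinuous functions are taken in $\T\setminus\Sigma$. Let
\[
A = b'-b, \qquad P = -\nabla_\zeta\cdot\nabla_\zeta + A\cdot\nabla_\zeta.
\]
The field $A$ is real and piecewise smooth. It is the gradient of $\log((1+r^+)^2/\gamma)$, which jumps by $\log(1-r^2)$ across $\Sigma$. A distributional gradient on $\T$ has mean zero, so the mean value of $A$ is
\[
\bar A = 2m_\gamma.
\]

\begin{prop}\label{prop:factor}
For large $\tau$ there are operators $T$ and $T'$ on $Y$, bounded uniformly in $\tau$, such that $T$ is bijective and the form
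\[
\langle L_\gamma Tu, T'v\rangle - \langle Pu,v\rangle
\]
is negligible.
\end{prop}

\begin{proof}
Let $R(\hat x+y\nu) = \hat x-y\nu$ be the reflection in the collar, and let
\[
\cR_\zeta u = e^{-2y\,\zeta\cdot\nu}\,u\circ R.
\]
Locally $\cR_\zeta u = e^{-\zeta\cdot x}\,((e^{\zeta\cdot x}u)\circ R)$. Therefore
\begin{equation}\label{chain}
\nabla_\zeta\cR_\zeta u = e^{-2y\,\zeta\cdot\nu}\,(DR)^t\,(\nabla_\zeta u)\circ R.
\end{equation}
Transversality gives $\mathrm{Re}\,\zeta\cdot\nu \geq c\tau$. So the exponential factor in $\cR_\zeta$ for $y>0$, and the one in $\cR_{-\zeta}$ for $y<0$, are bounded by $e^{-c\tau|y|}$. We define
\[
Tu = \alpha\,(u + r^+\cR_\zeta u), \qquad T'v = \alpha'\,(v - r^-\cR_{-\zeta}v).
\]
Both traces of $Tu$ on $\Sigma$ equal $u$. The traces of $T'v$ are $(1+r)v/\gamma_+$ and $(1-r)v/\gamma_-$, and these agree by \eqref{rm}. Thus $T$ and $T'$ map $H^1(\T)$ into itself. They are uniformly bounded on $Y$ by \eqref{chain} and because $w\circ R = w$. Since $Tu = u$ for $y<0$, the inverse of $T$ is $u \mapsto (1+r^+)u - r^+\cR_\zeta u$, which also preserves $H^1(\T)$.

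We have $\nabla_\zeta Tu = \alpha(U_1+U_2)$ and $\nabla_{-\zeta}T'v = \alpha'(V_1+V_2)$, where
\begin{align*}
U_1 &= \nabla_\zeta u + bu, & U_2 &= r^+\nabla_\zeta\cR_\zeta u + (\nabla r^+ + br^+)\cR_\zeta u, \\
V_1 &= \nabla_{-\zeta}v + b'v, & V_2 &= -r^-\nabla_{-\zeta}\cR_{-\zeta}v - (\nabla r^- + b'r^-)\cR_{-\zeta}v.
\end{align*}
Now $\gamma\alpha\alpha' = 1$, and $U_2$ and $V_2$ live on opposite sides of $\Sigma$. Hence
\[
\langle L_\gamma Tu,T'v\rangle = \int_\T (U_1\cdot V_1 + U_2\cdot V_1 + U_1\cdot V_2)\,dx.
\]
Using $u\nabla_{-\zeta}v = \nabla(uv) - v\nabla_\zeta u$, we find
\[
\int_\T U_1\cdot V_1\,dx = \langle Pu,v\rangle + \int_\T \big( b\cdot\nabla(uv) + (b\cdot b')uv \big)\,dx.
\]
The last integral is negligible by Lemma \ref{lem:elementary}.

Consider next $U_2\cdot V_1$ and $U_1\cdot V_2$. Every term in which $u$ or $v$ is not differentiated is bounded by
\[
C\tau^{-1}e^{-c\tau|y|}\big( (|u|_\tau\circ R)\,|v|_\tau + |u|_\tau\,(|v|_\tau\circ R) \big).
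\]
These terms are negligible because $e^{-c\tau|y|} \leq Cw$. What remains is
\[
\int_{y>0} r^+\,\nabla_\zeta\cR_\zeta u\cdot\nabla_{-\zeta}v\,dx - \int_{y<0} r^-\,\nabla_\zeta u\cdot\nabla_{-\zeta}\cR_{-\zeta}v\,dx.
\]
We use \eqref{chain} and substitute $x \mapsto Rx$ in the second integral. Since $r^-\circ R = r^+$, the difference becomes
\[
\int_{y>0} r^+e^{-2y\,\zeta\cdot\nu}\,\big[ B\,(\nabla_\zeta u)\circ R \big]\cdot\nabla_{-\zeta}v\,dx, \qquad B = (DR)^t - |\det DR|\,(DR)\circ R.
\]
On $\Sigma$ the matrix $DR = I - 2\nu\nu^t$ is symmetric and has determinant $-1$. Thus $B = 0$ on $\Sigma$, and $|B| \leq Cy$. Finally $ye^{-c\tau y} \leq C\tau^{-1}w$, so this integral is negligible too.
\end{proof}

\subsection{Construction of the amplitude}

To compare $P$ with $P_0$, we use CGO functions $e^{(\zeta+i\xi)\cdot x}a(x,\xi/\tau)$. The logarithm of the amplitude solves the following transport equation. We fix $J = n+2$.

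\begin{prop}\label{prop:amplitude}
There is a function $\phi(x,\sigma)$, defined for $x \in \T$ and $\sigma \in \R^n$ with $|\sigma| \leq 4$, such that
\begin{equation}\label{transport}
2\kappa\cdot\nabla_x\phi = \kappa\cdot(A-\bar A), \qquad \kappa = e+i\sigma.
\end{equation}
For $|\beta| \leq J$ the functions $\partial_\sigma^\beta\phi(\,\cdot\,,\sigma)$ are Lipschitz on $\T$ and have bounded continuous derivatives up to order two in $\T\setminus\Sigma$, uniformly in $\sigma$.
\end{prop}

\begin{proof}
We first remove the jumps of $f = \frac12\kappa\cdot(A-\bar A)$. This is possible because $|\kappa\cdot\nu| \geq e\cdot\nu \geq c > 0$. Let $j \geq 0$. Suppose that $f_j$ is piecewise smooth in $x$ and smooth in $\sigma$, and that $\partial_y^if_j$ has no jump for $i<j$. Put
\[
\phi_j = \frac{(\partial_y^jf_j)_+ - (\partial_y^jf_j)_-}{(j+1)!\;\kappa\cdot\nu}\;\psi(y)\max(y,0)^{j+1}, \qquad f_{j+1} = f_j - \kappa\cdot\nabla\phi_j,
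\]
where the quotient is evaluated at $\hat x$. It vanishes near $\partial\Sigma$, so $\phi_j$ extends by zero to a Lipschitz, piecewise smooth function on $\T$. Since $\nabla y = \nu$, the derivatives $\partial_y^if_{j+1}$ have no jump for $i \leq j$.

Starting from $f_0 = f$, we obtain for any $M$ a function $f_{M+1}$ which is in $C^M(\T)$, together with all its $\sigma$-derivatives. It has mean zero, because $f$ and each $\kappa\cdot\nabla\phi_j$ do. Define
\[
\phi = \sum_{j=0}^M\phi_j + \sum_{\xi\in\Gamma^*\setminus\{0\}}\frac{\hat f_{M+1}(\xi,\sigma)}{i\kappa\cdot\xi}\,e^{i\xi\cdot x}.
\]
By \eqref{dioph} we have $|\kappa\cdot\xi| \geq |e\cdot\xi| \geq c|\xi|^{-n}$. So the $\sigma$-derivatives of $(\kappa\cdot\xi)^{-1}$ up to order $J$ are $O(|\xi|^{J+n(J+1)})$. For $M$ large the series may be differentiated twice in $x$ and $J$ times in $\sigma$. Then $\phi$ solves \eqref{transport} and has the stated regularity.
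\end{proof}

\subsection{Construction of the inverse}

Choose $\chi \in C_c^\infty(\{|\sigma|<4\})$ with $\chi = 1$ for $|\sigma| \leq 3$, and let
\[
a(x,\sigma) = e^{\chi(\sigma)\phi(x,\sigma)}.
\]
For a symbol $s(x,\sigma)$ we write
\[
\Op(s)u = \sum_{\xi\in\Gamma^*}s(x,\xi/\tau)\hat u(\xi)e^{i\xi\cdot x}.
\]
Suppose that $s$ has compact support in $\sigma$ and $J$ bounded $\sigma$-derivatives. Then $s(x,\sigma) = \int\check s(x,z)e^{iz\cdot\sigma}\,dz$ with $|\check s| \leq C\langle z\rangle^{-J}$, and
\begin{equation}\label{kernel}
\Op(s)u(x) = \int_{\R^n}\check s(x,z)\,u(x+z/\tau)\,dz.
\end{equation}
In particular $\Op(s)$ is uniformly bounded on $L^2$.

This applies to $s_1 = a-1$ and $s_2 = a^{-1}-1$. By Proposition \ref{prop:amplitude}, the Lipschitz constant of $\check s_j(\,\cdot\,,z)$ and its second derivatives in $\T\setminus\Sigma$ are also $O(\langle z\rangle^{-J})$. So \eqref{kernel} and Lemma \ref{lem:elementary}(a) show that $\Op(a)$ and $\Op(a^{-1})$ are uniformly bounded on $L^2$, $Y$ and $Y^*$.

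\begin{prop}\label{prop:inverse}
Under the assumptions of Theorem \ref{thm:carleman}, the operator $P : Y \to Y^*$ is invertible and $\|P^{-1}\|_{Y^*\to Y} \leq C\Lambda$.
\end{prop}

\begin{proof}
We first check that
\begin{equation}\label{composition}
\|\Op(a)\Op(a^{-1}) - I\|_{Y^*\to Y^*} \leq C\tau^{-1}.
\end{equation}
Since $s_1+s_2+s_1s_2 = 0$, this operator equals $\Op(s_1)\Op(s_2) - \Op(s_1s_2)$. By \eqref{kernel} it sends $u$ to
\[
\iint g_{z,z'}(x)\,u\Big(x+\frac{z+z'}{\tau}\Big)\,dz\,dz',
\]
where $g_{z,z'}(x) = \check s_1(x,z)\big( \check s_2(x+z/\tau,z') - \check s_2(x,z') \big)$. We have
\[
\sup|g_{z,z'}| + \tau^{-1}\sup|\nabla g_{z,z'}| \leq C\tau^{-1}\langle z\rangle^{1-J}\langle z'\rangle^{-J}.
\]
Lemma \ref{lem:elementary}(a) now gives \eqref{composition}, because $J > n+3/2$.

Next let $\sigma = \xi/\tau$ and $\eta = i\xi+\zeta = \tau\kappa+\zeta_0$. As $\bar A = 2m_\gamma$, we have $P_0(\xi) = -\eta\cdot\eta + \bar A\cdot\eta - |m_\gamma|^2$. Therefore, in the sense of distributions,
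\[
e^{-i\xi\cdot x}P(ae^{i\xi\cdot x}) = P_0(\xi)a + \eta\cdot\big( (A-\bar A)a - 2\nabla a \big) - \Delta a + A\cdot\nabla a + |m_\gamma|^2a.
\]
By \eqref{transport},
\[
\kappa\cdot\big( (A-\bar A)a - 2\nabla a \big) = (1-\chi)\,a\,\kappa\cdot(A-\bar A).
\]
It follows that
\begin{equation}\label{intertwine}
P\Op(a) = \Op(a)P_0 + Q_1 + Q_2 + Q_3
\end{equation}
on trigonometric polynomials, where
\begin{align*}
Q_1 &= \Op\big( \zeta_0\cdot(A-\bar A)a + (A-2\zeta_0)\cdot\nabla a + |m_\gamma|^2a \big), \\
Q_2 &= -\Op(\Delta_xa), \\
Q_3 &= (A-\bar A)\cdot\Op(a)\,\nabla_{\tau e}\,\Op(1-\chi).
\end{align*}

The symbol of $Q_1$ is the sum of a bounded function of $x$ and a symbol to which \eqref{kernel} applies. Thus $Q_1$ is uniformly bounded on $L^2$, and hence negligible. The symbol of $Q_2$ contains a measure on $\Sigma$, but
\[
\langle Q_2u,v\rangle = \int_{\R^n}\int_\T\nabla_x\check s_1(x,z)\cdot\nabla_x\big( u(x+z/\tau)v(x) \big)\,dx\,dz.
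\]
So $Q_2$ is negligible by Lemma \ref{lem:elementary}(a) and (c). Also $Q_3$ maps $H^1$ to $L^2$, and therefore \eqref{intertwine} extends to $H^1$ by continuity.

To estimate $Q_3P_0^{-1}$, note that the first inequality in \eqref{basic} gives by duality
\[
\sum_{\xi\in\Gamma^*}(\tau^2+|\xi|^2)^{-1}|\hat f(\xi)|^2 \leq C\|f\|_{Y^*}^2.
\]
On the support of $1-\chi(\xi/\tau)$ we have $|P_0(\xi)| \geq |\xi|^2/2$ by Lemma \ref{lem:free}. Hence $\|Q_3P_0^{-1}f\| \leq C\|f\|_{Y^*}$. The last inequality in \eqref{basic} then shows that
\[
\|Q_3P_0^{-1}\|_{Y^*\to Y^*} \leq C\tau^{-1/2}.
\]

Now set $G = \Op(a)P_0^{-1}\Op(a^{-1})$. Lemma \ref{lem:free} gives $\|G\|_{Y^*\to Y} \leq C\Lambda$, and \eqref{composition} and \eqref{intertwine} give
\[
\|PG-I\|_{Y^*\to Y^*} \leq C(\tau^{-1} + \tau^{-1}\Lambda + \tau^{-1/2}) \leq \tfrac12
\]
for large $\tau$. Thus $P$ is surjective. It differs from $1-\Delta : H^1 \to H^{-1}$ by a compact operator, so it is also injective. Finally $P^{-1} = G(PG)^{-1}$, which proves the estimate.
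\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:carleman}]
Write $u = T\tilde u$ with $\tilde u \in H^1$. By Proposition \ref{prop:factor},
\[
\|P\tilde u\|_{Y^*} \leq C\|L_\gamma u\|_{Y^*} + C\tau^{-1}\|\tilde u\|_Y.
\]
Proposition \ref{prop:inverse} then gives
\[
\|\tilde u\|_Y \leq C\Lambda\|L_\gamma u\|_{Y^*} + C\tau^{-1}\Lambda\|\tilde u\|_Y.
\]
The last term can be absorbed for large $\tau$. Since $\|u\|_Y \leq C\|\tilde u\|_Y$, the theorem follows.
\end{proof}

\section{Absence of flat bands}

It remains to find nonresonant vectors $\zeta$. For the Maxwell operator, a single vector has to serve both $\eps$ and $\mu$, although $m_\eps \neq m_\mu$ in general.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\omega \in \R$ and a bounded fundamental cell $\Omega^*$ of $\Gamma^*$. We look for $\zeta = \tau e + i\theta$ with $\theta \in \Omega^*$, so that \eqref{zeta} holds. Let $\gamma$ be $\eps$ or $\mu$, and put $k = \tau e - m_\gamma$. If $\zeta$ fails to be nonresonant for $\gamma$, then by \eqref{symbol} there is $\xi \in \Gamma^*$ such that $\xi+\theta$ belongs to
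\[
N_\gamma = \big\{ \eta\in\R^3 \,;\, \big||\eta|^2-|k|^2\big| < \tau^{1/3}, \ 2|k\cdot\eta| < \tau^{1/3} \big\}.
\]
This set lies in a slab of thickness $\tau^{1/3}/|k|$. Each of its sections orthogonal to $k$ has area at most $2\pi\tau^{1/3}$. Thus $|N_\gamma| \leq C\tau^{-1/3}$. The translates $\xi+\Omega^*$ are disjoint, so the excluded values of $\theta$ have measure at most $|N_\eps|+|N_\mu|$. For large $\tau$ this is less than $|\Omega^*|$. Hence some $\zeta$ is nonresonant for both $\eps$ and $\mu$.

Let $(E,H)$ solve \eqref{bloch} for this $\zeta$, and let $p,q$ be given by Lemma \ref{lem:maxwell}. By Theorem \ref{thm:carleman} and \eqref{pq},
\[
\|p\|_Y+\|q\|_Y \leq C\tau^{-1/3}(\log\tau)^2\,(\|p\|_Y+\|q\|_Y).
\]
If $\tau$ is large enough, then $p=q=0$, and \eqref{EH} gives $E=H=0$. Lemma \ref{lem:floquet} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:layers}]
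Let $\Gamma = \Z\times\Gamma'$, where $\Gamma'$ is the common period lattice of the $f_j$. The graphs of $f_1,\dots,f_N$ project to disjoint compact surfaces in $\R^3/\Gamma$. The vector $(1,0,0)$ is nowhere tangent to them, so Theorem \ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:scalar}]
The volume argument above is not available in high dimensions. However, there is now only one vector $m_\gamma$, and we can compensate for it exactly. By Dirichlet's theorem on simultaneous approximation, there are $l \in \Gamma$ of arbitrarily large length with $\dist(l,\R e) \leq C|l|^{-1/(n-1)}$. We may assume that $l\cdot e > 0$. Put
\[
\tau = |l|^{n/(n-1)}, \qquad k = \tau\frac{l}{|l|}, \qquad \theta = \frac{\pi l}{|l|^2}, \qquad \zeta = k+m_\gamma+i\theta.
\]
Then $|k-\tau e| \leq C$, so \eqref{zeta} holds with $C_0$ independent of $l$. For $\xi \in \Gamma^*$, formula \eqref{symbol} gives
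\[
|P_0(\xi)| \geq \frac{2\tau}{|l|}\,|l\cdot\xi+\pi| \geq \frac{2\pi\tau}{|l|} = 2\pi\tau^{1/n}.
\]
Thus $\zeta$ is nonresonant for $\gamma$.

Fix $\lambda \in \R$, and suppose that $L_\gamma u = (\lambda\rho-V)u$ with $u \in H^1(\T)$. Theorem \ref{thm:carleman} and Lemma \ref{lem:elementary}(b) give $\|u\|_Y \leq C_\lambda\tau^{-1}\Lambda\|u\|_Y$. Hence $u=0$ if $|l|$ is large enough, and the result follows from Lemma \ref{lem:floquet}.
\end{proof}

\section{Appendix}

Here we prove Lemma \ref{lem:floquet}. The argument is standard, and we include it to show that it needs no regularity of the coefficients. We use two known facts.

\begin{enumerate}
\item[(F1)] Let $H(\theta)$, $\theta \in \R^n$, be self-adjoint operators such that $(H(\theta)-i)^{-1}$ is compact and real analytic in $\theta$. Then the direct integral of $H(\theta)$ over a cell of $\Gamma^*$ has no singular continuous spectrum \cite{GN, FS}.
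\item[(F2)] Let $K(\zeta)$, $\zeta \in \C^n$, be a holomorphic family of compact operators, and suppose that $I+K(\zeta)$ is invertible at one point. Then it is invertible outside a proper analytic subset of $\C^n$ (the analytic Fredholm theorem). In particular, it is invertible for almost every $\zeta \in i\R^n$.
\end{enumerate}

Let $\cX$ be the space of pairs $(E,H) \in L^2(\T)^6$ such that $\curl E$, $\curl H$, $\dv(\eps E)$ and $\dv(\mu H)$ are in $L^2$, with the graph norm.

\begin{lemma}\label{lem:compact}
The embedding $\cX \subset L^2(\T)^6$ is compact.
\end{lemma}

\begin{proof}
Using Fourier series, write $E = \nabla f + E_0$ with $\int f\,dx = 0$ and $\dv E_0 = 0$. Along a bounded sequence in $\cX$, both $f$ and $E_0$ are bounded in $H^1$. They therefore converge in $L^2$ along a subsequence. We apply the identity
\[
\int_\T\eps|\nabla f|^2\,dx = -\int_\T\big( \bar f\dv(\eps E) + \eps E_0\cdot\nabla\bar f \big)\,dx
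\]
to differences of terms in this subsequence. It shows that $\nabla f$ converges in $L^2$ as well. The same argument applies to $H$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:floquet}]
As in \cite{Pi, COST}, we add two scalar unknowns to obtain a Dirac system. On $\R^3$, consider the space $L^2 \oplus L^2(\eps\,dx)^3 \oplus L^2(\mu\,dx)^3 \oplus L^2$ and the operator
\[
\mathbf{d}(\Phi,E,H,\Psi) = (0,\ i\nabla\Phi,\ -i\mu^{-1}\curl E,\ i\dv(\mu H))
\]
with its maximal domain. It is closed and densely defined, and its range lies in its kernel. Hence $\cD = \mathbf{d}+\mathbf{d}^*$ is self-adjoint. On elements $(0,E,H,0)$ with $(E,H)$ in the domain of $\cM$, the operator $\cD$ agrees with $\cM$. So the resolvents of $\cD$ and $\cM$ agree on $\mathcal{J}$, and so do the spectral measures.

The Floquet transform turns $\cD$ into a direct integral of operators on $\T$, obtained by replacing $\nabla$ with $\nabla_{i\theta}$. These have the common domain $H^1\oplus\cX\oplus H^1$, and they depend on $\theta$ through a bounded term that is linear in $\theta$. Their resolvents are compact by Lemma \ref{lem:compact}. By (F1), neither $\cD$ nor $\cM$ has singular continuous spectrum.

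Fix $\omega \in \R$, and write \eqref{bloch} as $\cA(\zeta)U = 0$, where $U = (E,H)$ and $\cA(\zeta) : \cX \to L^2(\T)^8$. By assumption, $\cA(\zeta^*)$ is injective for some $\zeta^*$. We also have
\[
\|U\|_{\cX} \leq C(\|\cA(\zeta^*)U\| + \|U\|).
\]
Together with Lemma \ref{lem:compact}, this implies that $\cA(\zeta^*)$ has a bounded left inverse $S$. Then $S\cA(\zeta) = I+K(\zeta)$, where $K(\zeta)$ is compact on $\cX$, affine in $\zeta$, and zero at $\zeta^*$. By (F2), $\cA(i\theta)$ is injective for almost every $\theta \in \R^3$. The Floquet transform of any element of $\ker(\cM-\omega)$ lies in $\ker\cA(i\theta)$ for almost every $\theta$, so it vanishes. Thus $\cM$ has no eigenvalues, and its spectrum is absolutely continuous.

In the scalar case the fibers are given by forms on $H^1(\T)$ that are polynomial in $\theta$, so (F1) applies directly. The operators $L_\gamma+V-\lambda\rho : H^1 \to H^{-1}$ are Fredholm of index zero, and they depend on $\zeta$ through compact terms. If one of them is injective, then (F2) shows as above that $\lambda$ is not an eigenvalue.
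\end{proof}

\end{document}
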